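\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Extremal functions with arbitrary vanishing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Littmann and Spanier found the optimal majorant and minorant of exponential type $2\pi$ for the Heaviside function that vanish at one point of the imaginary axis. We treat arbitrary finite sets of non-real zeros. For one zero $b+ia$ with $b\le0$ the optimal majorant and minorant have $L^1$-distance
\[
\Big(1-\frac{a(\cosh 2\pi a-\cos 2\pi b)}{\pi(a^2+b^2)\sinh 2\pi a}\Big)^{-1},
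\]
and an analogous formula holds for two families of $n$ zeros. These results come from a theorem on truncated rational functions in de Branges spaces. We show that the closed formula is false in general. For any $n$ zeros and any step function with $m$ jumps, we prove that the optimal one-sided error is the maximum of an explicit quadrature sum over the Blaschke products of degree at most $n+m-1$.
\end{abstract}

\maketitle

\section{Results}

For $\delta\ge0$ let $\mc A(\delta)$ denote the entire functions of exponential type at most $\delta$. We put $F^*(z)=\overline{F(\bar z)}$ and $\sinc z=\sin(\pi z)/(\pi z)$. Throughout, $Z=(\alpha_1,\dots,\alpha_n)$ is a list of $n\ge0$ points in the upper half plane $\C^+$, with repetitions allowed, and
\[
p(z)=\prod_{j=1}^n(z-\alpha_j),\qquad P=pp^*.
\]
An entire function \textsl{vanishes on $Z$} if it is divisible by $p$. If it is real on $\R$, it is then divisible by $P$.

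Given $f:\R\to\R$, let $\mc F_+(f,Z)$ consist of all $F\in\mc A(2\pi)$ such that
\begin{itemize}
\item[(i)] $F\ge f$ on $\R$,
\item[(ii)] $F$ vanishes on $Z$,
\item[(iii)] $F-f\in L^1(\R)$.
\end{itemize}
Reversing (i) gives the class $\mc F_-(f,Z)$. We set
\[
\rho_\pm(f,Z)=\inf\{\|F-f\|_1:F\in\mc F_\pm(f,Z)\}
\]
and call the minimizers \textsl{extremal}. Other exponential types reduce to $2\pi$ by dilation. For the characteristic function $x_+^0$ of $[0,\infty)$ we write
\[
\Delta(Z)=\rho_+(x_+^0,Z)+\rho_-(x_+^0,Z).
\]

Without condition (ii) the problem is classical. Beurling showed that $\Delta(\emptyset)=1$ (see \cite{V}), and Holt and Vaaler \cite{HV} extended this to de Branges spaces. Intervals of arbitrary length were treated by Logan in unpublished work and by Littmann \cite{L}. Condition (ii) was proposed by Bombieri, for the characteristic function of an interval, with a view to $L$-functions that have zeros off the critical line. Kelly \cite{K} constructed non-extremal majorants for this problem and asked for extremal ones with several prescribed zeros. Littmann and Spanier \cite{LS} proved that
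\begin{equation}\label{LS}
\Delta(ia)=\frac{\pi a}{\pi a-\tanh\pi a}\qquad(a>0);
\end{equation}
see also \cite{Sp}, where one zero is prescribed for a class of target functions. We know of no earlier solution for $x_+^0$ with a zero off the imaginary axis or with more than one zero.

The idea of \cite{LS}, which we keep, is to divide by $P$. This removes (ii), replaces $dx$ by $P(x)\,dx$, and replaces $x_+^0$ by
\[
t_P(x)=x_+^0/P(x).
\]

We recall some facts from \cite{B,HV}. A \textsl{Hermite--Biehler} (HB) function is an entire function $E$ with $|E^*|<|E|$ in $\C^+$. We assume that $E$ has bounded type in $\C^+$, that is, it is a quotient of bounded analytic functions there, and we denote its mean type $\limsup_{y\to\infty}y^{-1}\log|E(iy)|$ by $\tau$. The de Branges space $\mc H(E)$ then consists of the $V\in\mc A(\tau)$ with $\|V\|_E^2=\int_\R|V/E|^2dx<\infty$. Its reproducing kernel is
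\begin{equation}\label{kernel}
K(w,z)=\frac{E(z)\overline{E(w)}-E^*(z)\overline{E^*(w)}}{2\pi i(\bar w-z)}.
\end{equation}
On $\R$ we have $E^*/E=e^{2\pi i\varphi_E}$ with a smooth function $\varphi_E$ satisfying $\varphi_E'>0$. If $E(0)\ne0$, then \eqref{kernel} shows that the zeros of $K(0,\cdot)$ are the real zeros of $E$ together with the real $\xi\ne0$ for which $\varphi_E(\xi)-\varphi_E(0)\in\Z$. We shall use the following factorization \cite[Theorem 15]{HV}.
\begin{itemize}
\item[(F)] If $F\in\mc A(2\tau)$ is nonnegative on $\R$ and $\int_\R F|E|^{-2}dx<\infty$, then $F=VV^*$ with $V\in\mc H(E)$.
\end{itemize}

Let $b\le0$. We say that the real zeros of a function are \textsl{$b$-balanced} if there is an injection $\xi\mapsto\xi'$ from the positive zeros to the negative zeros, both counted with multiplicity, such that $\xi+\xi'\ge2b$.

\begin{theorem}\label{T1}
Let $E$ be an HB function of bounded type with mean type $\tau$ and $E(0)\ne0$. Let $b\le0$, and assume that $\Re\alpha_j\le b$ for all $j$ and that the zeros of $K(0,\cdot)$ are $b$-balanced. If $F^\pm\in\mc A(2\tau)$ satisfy $F^-\le t_P\le F^+$ on $\R$, then
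\begin{equation}\label{T1-ineq}
\int_\R\big(F^+(x)-F^-(x)\big)\frac{dx}{|E(x)|^2}\ge\frac1{P(0)K(0,0)},
\end{equation}
and equality holds for exactly one such pair. The assumption on the zeros of $K(0,\cdot)$ is satisfied whenever $E^*(z)=\zeta E(2b-z)$ for a constant $\zeta$.
\end{theorem}

Theorem 1 of \cite{LS} is the case $P(z)=z^2+a^2$, $b=0$, $\zeta=1$, under two further hypotheses on $E$. Carneiro and Gon\c calves \cite{CG} solved the corresponding problem, with no symmetry of $E$, for truncated Laplace transforms of measures whose distribution function lies between $0$ and its mean value. Their construction gives the minorant of Theorem \ref{T1} when $n=1$. It does not give the majorant, and for $P(z)=(z^2+a^2)^2$ it gives neither function, because the distribution function changes sign. Our proof uses a curve of steepest ascent in place of Laplace transforms.

We return to Lebesgue measure. Let $\mc K$ be the subspace of the Paley--Wiener space $\mc A(\pi)\cap L^2(\R)$ whose elements vanish on $Z$, and let $k(w,z)$ be its reproducing kernel. If the points are distinct and $\alpha_0=0$, then
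\[
k(0,0)=\frac{\det\,[\sinc(\alpha_i-\bar\alpha_j)]_{0\le i,j\le n}}{\det\,[\sinc(\alpha_i-\bar\alpha_j)]_{1\le i,j\le n}}.
\]

\begin{theorem}\label{T2}
For every $Z$ we have
\begin{equation}\label{T2-ineq}
\Delta(Z)\ge\frac1{k(0,0)}.
\end{equation}
Equality holds in each of the following cases:
\begin{itemize}
\item[(a)] $\Re\alpha_1=\dots=\Re\alpha_n\le0$,
\item[(b)] $\Re\alpha_j\le-n/2$ for all $j$.
\end{itemize}
In particular, for all $a>0$ and $b\le0$,
\begin{equation}\label{one-point}
\Delta(b+ia)=\Big(1-\frac{a(\cosh 2\pi a-\cos 2\pi b)}{\pi(a^2+b^2)\sinh 2\pi a}\Big)^{-1}.
\end{equation}
\end{theorem}

For $b=0$ this is \eqref{LS}. In cases (a) and (b) the extremal functions are $L$ and $L+\Psi$, where $\Psi(x)=|k(0,x)/k(0,0)|^2$ and $L$ is given by the integral \eqref{L-def}.

One might hope that \eqref{T2-ineq} is always an equality, at least in the closed left half plane. This is false.

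\begin{proposition}\label{P3}
{\rm(1)} Fix $b>0$. As $a\to0+$ we have $\Delta(b+ia)\to\infty$, whereas the right side of \eqref{one-point} stays bounded.

{\rm(2)} For $Z=(i\varepsilon,-\frac32+i\varepsilon)$ and all small $\varepsilon>0$, inequality \eqref{T2-ineq} is strict.
\end{proposition}

Our last theorem gives the answer for every $Z$, and it includes Bombieri's problem. The space $\mc K^\perp$ is spanned by the functions $\sinc(z-\bar\alpha_j)$, together with derivatives at repeated points. For entire $F$, let $\Pi F$ be the unique element of $\mc K^\perp$ such that $F-\Pi F$ vanishes on $Z$. Put
\begin{equation}\label{EZ}
E_Z=\frac{e-\Pi e}{p},\qquad\text{where }e(z)=e^{-i\pi z}.
\end{equation}
For a single point $\alpha$ we have $\Pi e(z)=e^{-i\pi\alpha}\sinc(z-\bar\alpha)/\sinc(\alpha-\bar\alpha)$. Lemma \ref{space} shows that $E_Z$ is an HB function without real zeros.

Let $W$ be a finite Blaschke product for $\C^+$; unimodular constants have degree $0$. Write $WE_Z^*/E_Z=e^{2\pi i\varphi}$ on $\R$ with $\varphi$ continuous, and define
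\begin{equation}\label{nuW}
\mc T_W=\{\xi\in\R:\varphi(\xi)\in\Z\},\qquad
\nu_W=\sum_{\xi\in\mc T_W}\frac{\delta_\xi}{P(\xi)|E_Z(\xi)|^2\varphi'(\xi)}.
\end{equation}
A \textsl{step function with $m$ jumps} is an upper semicontinuous function $f:\R\to\R$ that is constant on each component of $\R\setminus\{t_1,\dots,t_m\}$, where $m\ge1$ and $t_1<\dots<t_m$. For such $f$ we set
\begin{equation}\label{J}
J(f,\nu)=\lim_{T\to\infty}\int_\R f(x)\sinc^2(x/T)\,\big(d\nu(x)-dx\big).
\end{equation}
The limit exists for $\nu=\nu_W$. If $f$ has compact support, it is the finite sum $\int f\,d\nu_W$ minus $\int f\,dx$.

\begin{theorem}\label{T4}
Let $Z$ be any list of $n$ points in $\C^+$, and let $f$ be a step function with $m$ jumps. Then
\begin{equation}\label{max}
\rho_+(f,Z)=\max\big\{J(f,\nu_W):\deg W\le n+m-1\big\}.
\end{equation}
Extremal majorants exist. If $W$ attains the maximum, they are exactly the $M\in\mc F_+(f,Z)$ with $M=f$ on $\mc T_W$. For $f=x_+^0$ the extremal majorant and minorant are unique.
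\end{theorem}

Minorants are obtained by applying \eqref{max} to the least upper semicontinuous function above $-f$. For $f=x_+^0$ the proof shows that only those $W$ are needed for which $\deg W\le n-1$ or $0\in\mc T_W$. For one zero anywhere in $\C^+$, this leaves a maximum over two real parameters. When $n=0$, measures $\nu_W$ with $\deg W=1$ are the quadrature formulas used in \cite{L}. In general they play the part of the canonical representations in Markov--Krein theory \cite{KN}.

Outside the range of Theorem \ref{T2}, our answer is the finite-dimensional maximum \eqref{max} and not a closed expression. We do not know whether $n/2$ in (b) can be replaced by an absolute constant.

Section \ref{S2} contains the interpolation result from which Theorem \ref{T1} is deduced in Section \ref{S3}. In Section \ref{S4} we study $\mc H(E_Z)$ and its quadrature formulas and prove Theorem \ref{T2}. Theorem \ref{T4} and Proposition \ref{P3} are proved in Section \ref{S5}.

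\section{Interpolation at balanced sets of zeros}\label{S2}

In this section $b\le0$ and $\Re\alpha_j\le b$ for all $j$. We consider a real entire function $U$ whose zeros $\xi$ are real, nonzero and $b$-balanced, and which satisfies
\begin{equation}\label{product}
U(z)=\lim_{R\to\infty}\prod_{|\xi-b|\le R}\Big(1-\frac z\xi\Big)
\end{equation}
locally uniformly. We set
\[
\Psi=\frac{PU^2}{P(0)},\qquad Q=\{z:\Re z>b,\ \Im z>0\}.
\]
Thus $\Psi(0)=1$, and $\Psi$ has no zeros in $Q$.

\begin{lemma}\label{curve}
Suppose that $U$ is a polynomial and that some zero $\eta<b$ is not used by the injection $\xi\mapsto\xi'$. Then there is a piecewise smooth curve $\gamma:[1,\infty)\to\overline Q$ with $\gamma(1)=0$ and $\Psi(\gamma(r))=r$.
\end{lemma}

\begin{proof}
On $\overline Q$ with the zeros of $\Psi$ removed, a continuous argument of $\Psi$ is
\begin{align*}
v(z)={}&\sum_j\big(\arg(z-\alpha_j)+\arg(z-\bar\alpha_j)\big)\\
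&+2\sum_{\xi<0}\arg(z-\xi)+2\sum_{\xi>0}\big(\arg(z-\xi)-\pi\big).
\end{align*}
The arguments in the first sum lie in $[-\frac\pi2,\frac\pi2]$ and the others lie in $[0,\pi]$. We have $v(0)=0$, and each term of the first sum is nonnegative. Let $z=b+iy$ with $y>0$. Since $\xi'\ge2b-\xi$,
\[
\arg(z-\xi')\ge\arg\big(z-(2b-\xi)\big)=\pi-\arg(z-\xi).
\]
Hence
\begin{equation}\label{v-pos}
v(b+iy)\ge2\arctan\frac y{b-\eta}>0.
\end{equation}

A nonconstant polynomial is a branched covering of $\C$. So the ray $[1,\infty)$ lifts to a curve $\gamma$ that starts at $0$, satisfies $\Psi(\gamma(r))=r$, and is smooth except at finitely many critical values. Since $\Psi$ is real, we may replace $\gamma$ by $\Re\gamma+i|\Im\gamma|$.

It remains to see that $\gamma$ cannot leave $\overline Q$. Suppose that $\gamma([1,r_0])\subset\overline Q$ and $\Re\gamma(r_0)=b$. The continuous function $v\circ\gamma$ has values in $2\pi\Z$, so it vanishes on $[1,r_0]$. By \eqref{v-pos} this forces $\gamma(r_0)=b$ and $v(b)=0$. The Cauchy--Riemann equations and \eqref{v-pos} now give $\Psi'(b)/\Psi(b)=\partial_yv(b)>0$. Therefore $\gamma$ is real and increasing near $r_0$, and it stays in $\overline Q$ for $r$ slightly larger than $r_0$.
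\end{proof}

Let $c>0$ be smaller than every positive zero of $U$. Following the pattern of Hermite's interpolation formula, we define for $\Re z\ne c$
\begin{equation}\label{L-def}
\begin{split}
I_c(z)&=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\Big(\frac1s-\frac1{s-z}\Big)\frac{ds}{\Psi(s)},\\
L(z)&=\begin{cases}-\Psi(z)I_c(z)&\text{if }\Re z<c,\\ 1-\Psi(z)I_c(z)&\text{if }\Re z>c.\end{cases}
\end{split}
\end{equation}

\begin{proposition}\label{interp}
The function $L$ does not depend on $c$. It extends to a real entire function that is divisible by $P$ and satisfies $|L(z)|\le1+C|z\Psi(z)|$. For all real $x$,
\begin{equation}\label{sandwich}
L(x)\le x_+^0\le L(x)+\Psi(x).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{product} we have $|U(c+iy)|\ge|U(c)|$, and so
\begin{equation}\label{lower}
|\Psi(s)|\ge c^{2n}U(c)^2/P(0)\qquad(\Re s=c).
\end{equation}
Thus the integral converges absolutely, and $I_c(z)=O(|z|)$ when $\Re z$ stays away from $c$. If $c_1<c_2$, the residue theorem shows that $I_{c_2}-I_{c_1}$ equals $-1/\Psi$ between the two lines and $0$ elsewhere. So $L$ is independent of $c$, and by using two values of $c$ we see that it is entire and obeys the stated bound. It is real on $\R$, and it is divisible by $P$ because the zeros of $P$ lie in $\Re z<c$.

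Since $L(0)=0$, \eqref{sandwich} holds at the origin. Let $x\ne0$, and choose $c<x$ if $x>0$. Then $x_+^0-L(x)=\Psi(x)I_c(x)$, and we must prove that
\begin{equation}\label{zero-one}
0\le I_c(x)\le1.
\end{equation}
For $R>|b|$ consider
\[
U_R(z)=\Big(1+\frac zR\Big)\prod_{|\xi-b|\le R}\Big(1-\frac z\xi\Big).
\]
If a positive zero $\xi$ occurs in the product, then so does $\xi'$, since $b-R\le2b-\xi\le\xi'<0$. Hence $U_R$ satisfies the assumptions of Lemma \ref{curve} with $\eta=-R$. By \eqref{lower} and dominated convergence, the integrals formed with $U_R$ tend to $I_c(x)$. We may therefore assume that $U$ is as in Lemma \ref{curve}.

The function
\[
\ell(s)=\log\frac{\sgn(x)\,s}{x-s}
\]
has a branch in the upper half plane with $0\le\Im\ell\le\pi$. This branch is real on $(0,c]$ and bounded near infinity, and $\ell'(s)=1/s-1/(s-x)$. Conjugate symmetry and an integration by parts give
\[
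I_c(x)=\frac1\pi\Im\int_c^{c+i\infty}\frac{\ell'(s)}{\Psi(s)}\,ds=-\frac1\pi\Im\int_c^{c+i\infty}\ell\,d(1/\Psi).
\]
We may add the segment $[0,c]$ to the last path, because the integrand is real there.

The form $\ell\,d(1/\Psi)$ has a primitive in $Q$. This primitive extends continuously to all points of $\overline Q$ where $\Psi\ne0$, since the singularities of $\ell$ are logarithmic. It also has a limit at infinity, since $(1/\Psi)'=O(|s|^{-3})$. So the path from $0$ to infinity can be replaced by $\gamma$. There $1/\Psi=1/r$, and we obtain
\[
I_c(x)=\frac1\pi\int_1^\infty\Im\ell(\gamma(r))\,\frac{dr}{r^2}.
\]
This proves \eqref{zero-one}.
\end{proof}

\section{Extremal functions for $t_P$ in de Branges spaces}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $U=K(0,\cdot)/K(0,0)$. We may assume that the integral in \eqref{T1-ineq} is finite, so that $F^+-F^-=VV^*$ with $V\in\mc H(E)$ by (F). By continuity $F^-(0)\le0$, and $F^+(0)\ge1/P(0)$. Therefore
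\begin{equation}\label{CS}
1/P(0)\le|V(0)|^2\le K(0,0)\|V\|_E^2.
\end{equation}
This is \eqref{T1-ineq}, by the argument of \cite{HV}. Equality holds if and only if $F^+-F^-=U^2/P(0)$.

The function $U$ is real entire and of bounded type in both half planes, so by Krein's theorem it belongs to the Cartwright class. The product representation of this class \cite[Lecture 17]{Lev}, applied to $U(b+z)$, gives \eqref{product}. By Proposition \ref{interp}, the functions
\[
T^-=L/P,\qquad T^+=(L+\Psi)/P
\]
belong to $\mc A(2\tau)$ and satisfy $T^-\le t_P\le T^+$. As $T^+-T^-=U^2/P(0)$, they give equality.

Let $F^\pm$ be another pair giving equality. Both $t_P-F^-$ and $t_P-T^-$ lie between $0$ and $U^2/P(0)$. Hence $D=(F^--T^-)/U^2$ is entire and bounded on $\R$. Its numerator is in $\mc A(2\tau)$ and is $O(U^2)$ on $\R$, so it has bounded type and mean type at most $2\tau$ in each half plane. By \eqref{kernel}, $zU(z)/E(z)$ is a constant multiple of a function with positive real part in $\C^+$, so $U$ has mean type exactly $\tau$. Krein's theorem now shows that $D$ has exponential type $0$, and thus $D$ is constant. Since $F^-(0)=T^-(0)=0$, we have $D=0$. This proves uniqueness.

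Finally, suppose that $E^*(z)=\zeta E(2b-z)$. Then $\psi=\varphi_E-\varphi_E(b)$ satisfies $\psi(2b-x)=-\psi(x)$, and $\psi(0)\ge0$. If $\psi(\xi)=\psi(0)+j$ with an integer $j\ge1$, then
\[
\psi(2b-\xi)=-\psi(0)-j\le\psi(0)-j<\psi(0).
\]
So there is $\xi'\in[2b-\xi,0)$ with $\psi(\xi')=\psi(0)-j$. A positive zero $\xi$ of $E$ is matched with the zero $2b-\xi$ of $E$. Hence the zeros of $K(0,\cdot)$ are $b$-balanced.
\end{proof}

\section{De Branges space and quadrature formulas for the vanishing condition}\label{S4}

From now on $Z$ is arbitrary and $E=E_Z$.

\begin{lemma}\label{space}
The function $E$ is an HB function of bounded type with mean type $\pi$ and no real zeros, and $|E|^{-2}\asymp P$ on $\R$. The space $\mc H(E)$ is isometrically equal to $\mc A(\pi)\cap L^2(P\,dx)$, and
\begin{equation}\label{Kk}
K(w,z)=\frac{k(w,z)}{p(z)\overline{p(w)}}.
\end{equation}
With a suitable choice of the additive integer in $\varphi_E$,
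\begin{equation}\label{phase}
\varphi_E(x)=\begin{cases}x+O(1/x)&\text{as }x\to\infty,\\ x+n+O(1/|x|)&\text{as }x\to-\infty.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Multiplication by $p$ maps $\mc A(\pi)\cap L^2(P\,dx)$ isometrically onto $\mc K$, so the right side of \eqref{Kk} is the reproducing kernel of this space. Call it $K$. We have $K(z,z)>0$ for all $z$, because the space contains all real translates of a function $\sinc^N(z/N)$ with $N$ large.

The space satisfies the axioms of \cite[Theorem 23]{B}, so $K$ has the form \eqref{kernel} for some HB function. Given $w_0\in\C^+$, a linear change of the pair $(E,E^*)$ that preserves \eqref{kernel} achieves $E^*(w_0)=0$. Thus \eqref{kernel} holds with $E$ replaced by
\begin{equation}\label{Ew}
\frac{2\pi i(\bar w_0-z)K(w_0,z)}{\sqrt{4\pi\,\Im w_0\,K(w_0,w_0)}}.
\end{equation}
Take $w_0=iy$ and let $y\to\infty$. Locally uniformly in $z$ we have $2\pi ye^{-\pi y}\sinc(z+iy)\to e(z)$. Since $k(iy,\cdot)=(1-\Pi)\sinc(\cdot+iy)$, it follows that
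\[
2\pi ye^{-\pi y}k(iy,\cdot)\to e-\Pi e,\qquad k(iy,iy)=\sinc(2iy)+O(y^{-2}e^{2\pi y})\sim\frac{e^{2\pi y}}{4\pi y}.
\]
Up to unimodular factors, the functions \eqref{Ew} therefore converge to $E_Z$, and \eqref{kernel} holds for $E_Z$. The positivity of $K(z,z)$ shows that $E_Z$ is HB and has no real zeros. The two spaces have the same kernel, so they coincide.

Every element of $\mc K^\perp$ is $O(e^{\pi|\Im z|}/|z|)$ for large $|z|$. Hence $E(z)=z^{-n}e^{-i\pi z}(1+O(1/|z|))$ in the closed upper half plane, where $E$ has no zeros. The remaining claims follow, since $\varphi_E=-\pi^{-1}\arg E$.
\end{proof}

Let $\mc V$ be the space of real entire functions in $\mc A(2\pi)\cap L^1(\R)$ that vanish on $Z$. A \textsl{quadrature measure} is a nonnegative Borel measure $\nu$ with
\[
\int_\R F\,d\nu=\int_\R F\,dx\qquad\text{for all }F\in\mc V.
\]
Let $Y$ be the space of real Borel functions $h$ with $\|h\|_Y=\sum_{j\in\Z}\sup_{[j,j+1]}|h|<\infty$. It contains $\mc V$, since $F'\in L^1(\R)$ for $F\in\mc V$ by Bernstein's inequality. We fix $N=2n+4$ and let $\kappa\in\mc A(\pi)$ be the multiple of $\sinc^N(z/N)$ with integral $1$.

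\begin{lemma}\label{dominate}
There is a constant $C$ such that for each $h\in Y$ some $F\in\mc V$ satisfies $F\ge|h|$ and $\int F\,dx\le C\|h\|_Y$. In particular, $\nu([j,j+1])\le C$ for all $j$ and all quadrature measures $\nu$.
\end{lemma}

\begin{proof}
For real $x$ and $t$ we have $P(x)\le C_1P(t)(1+|x-t|)^{2n}$. So for a suitable $C_2$ the nonnegative functions $D_j(z)=C_2\kappa(z-j)P(z)/P(j)$ lie in $\mc V$, are at least $1$ on $[j,j+1]$, and have uniformly bounded integrals. Take $F=\sum_jD_j\sup_{[j,j+1]}|h|$.
\end{proof}

Call $W$ \textsl{meromorphic inner} if it is analytic and bounded by $1$ in $\C^+$ and continues analytically across $\R$ with $|W|=1$ there. Then $W=e^{2\pi i\varphi_W}$ on $\R$ with $\varphi_W$ nondecreasing. The function $\varphi_W$ is bounded exactly when $W$ is a finite Blaschke product, and its total increase is then $\deg W$. Definition \eqref{nuW} applies to every such $W$, with $\varphi=\varphi_E+\varphi_W$.

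\begin{lemma}\label{quadrature}
{\rm(1)} If $W$ is a finite Blaschke product, then $\nu_W$ is a quadrature measure.

{\rm(2)} Every quadrature measure with locally finite support equals $\nu_W$ for some meromorphic inner function $W$.
\end{lemma}

\begin{proof}
(1) By Lemma \ref{dominate} it suffices to consider nonnegative $F\in\mc V$. By (F) we have $F=PVV^*$ with $V\in\mc H(E)$. Write $W=q^*/q$, where the polynomial $q$ has its zeros in the lower half plane. Then $qE$ is HB and $qV\in\mc H(qE)$. Moreover $qE-(qE)^*\notin\mc H(qE)$, because $1-e^{2\pi i\varphi}\notin L^2(\R)$ by \eqref{phase}. Under this condition, de Branges' sampling theorem \cite[Theorem 22]{B} gives the last equality in
\[
\int_\R F\,dx=\|V\|_E^2=\|qV\|_{qE}^2=\sum_{\xi\in\mc T_W}\frac{|V(\xi)|^2}{|E(\xi)|^2\varphi'(\xi)}.
\]
The right side is $\int F\,d\nu_W$.

(2) For $V\in\mc H(E)$ we have $PVV^*\in\mc V$, so $\mc H(E)$ is contained isometrically in $L^2(P\,d\nu)$. By de Branges' description of such measures (\cite[Theorem 32]{B}, see also \cite{Al}), there are $c_0\ge0$ and an analytic function $W$ with $|W|\le1$ in $\C^+$ such that
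\begin{equation}\label{Herglotz}
\Re\frac{E(z)+E^*(z)W(z)}{E(z)-E^*(z)W(z)}=c_0\Im z+\frac{\Im z}\pi\int_\R\frac{P(t)|E(t)|^2\,d\nu(t)}{|t-z|^2}.
\end{equation}
Since the support of $\nu$ is locally finite, the quotient on the left extends meromorphically to $\C$. It is purely imaginary on $\R$, and its poles are the atoms of $\nu$. Hence $W$ is meromorphic inner, and on $\R$ the quotient equals $i\cot\pi\varphi$. Comparing residues gives $\nu=\nu_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $M\in\mc F_+(x_+^0,Z)$ and $L\in\mc F_-(x_+^0,Z)$. By (F) and Lemma \ref{space}, we have $M-L=PVV^*$ with $V\in\mc H(E)$ and $\int(M-L)\,dx=\|V\|_E^2$. As in \eqref{CS}, this is at least $1/(P(0)K(0,0))=1/k(0,0)$. Equality holds if and only if
\begin{equation}\label{equality}
M(x)-L(x)=|k(0,x)/k(0,0)|^2\qquad(x\in\R).
\end{equation}
If Theorem \ref{T1} applies to $E$, then $M=PT^+$ and $L=PT^-$ satisfy \eqref{equality}. It remains to check its hypotheses.

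(a) Let $b$ be the common real part and put $F^\flat(z)=F^*(2b-z)$. This operation is antiunitary on the Paley--Wiener space, and $p^\flat=(-1)^np$. It therefore preserves $\mc K$ and $\mc K^\perp$ and commutes with $\Pi$. Since $e^\flat=e^{2\pi ib}e$, the function $E^\flat$ is a constant multiple of $E$. This is the symmetry in Theorem \ref{T1}. For $n=1$ we have $k(0,0)=1-|\sinc\alpha_1|^2/\sinc(\alpha_1-\bar\alpha_1)$, which gives \eqref{one-point}.

(b) By Poisson summation, the counting measure of $\Z$ is a quadrature measure. Lemma \ref{quadrature} provides $W$ with $\mc T_W=\Z$. Put $\psi=\varphi_E-\varphi_E(0)$. Then
\[
\psi(j)+\varphi_W(j)-\varphi_W(0)=j\qquad(j\in\Z).
\]
By \eqref{phase}, the total increase of $\varphi_W$ is $n$. For $j\ge1$ we conclude that $\psi(j)\le j$ and $\psi(-j-n)\le-j$. The zeros $\xi_{\pm j}=\psi^{-1}(\pm j)$ of $K(0,\cdot)$ thus satisfy $\xi_j\ge j$ and $\xi_{-j}\ge-j-n$. So they are $b$-balanced with $b=-n/2$.
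\end{proof}

\section{Optimal functions for arbitrary sets of zeros}\label{S5}

We first find a quadrature measure that is concentrated on the points where an extremal majorant touches $f$. We then bound the degree of the corresponding $W$ by counting the critical points of the majorant.

Let $f$ be a step function. The convolution $f*\kappa$ belongs to $\mc A(\pi)$, has an integrable derivative, and differs from $f$ by $O(|x|^{1-N})$. Since $\kappa$ has only real zeros, we can subtract $\kappa$ times a real polynomial of degree less than $2n$ so that the result $F_0$ vanishes on $Z$. Then $F_0\in\mc A(\pi)$ and $F_0'\in L^1(\R)$. The function $g=f-F_0$ is upper semicontinuous and $O(1/(1+x^2))$, and
\[
\mc F_+(f,Z)=\{F_0+F:F\in\mc V,\ F\ge g\}.
\]

\begin{lemma}\label{duality}
For every quadrature measure $\nu$ the limit \eqref{J} exists, and for all $M\in\mc F_+(f,Z)$
\begin{equation}\label{identity}
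\int_\R(M-f)\,dx=J(f,\nu)+\int_\R(M-f)\,d\nu.
\end{equation}
An extremal majorant exists, and some quadrature measure satisfies $J(f,\nu)=\rho_+(f,Z)$.
\end{lemma}

\begin{proof}
For $T\ge2$ the function $F_0(z)\sinc^2(z/T)$ lies in $\mc V$, so $f$ may be replaced by $g$ in \eqref{J}. Lemma \ref{dominate} and dominated convergence give
\begin{equation}\label{Jg}
J(f,\nu)=\int_\R g\,d\nu-\int_\R g\,dx.
\end{equation}
Since $M-F_0\in\mc V$, \eqref{identity} follows. In particular, $J(f,\nu)\le\rho_+(f,Z)$.

For $h\in Y$ define
\[
\lambda(h)=\inf\Big\{\int_\R F\,dx:F\in\mc V,\ F\ge h\Big\}.
\]
This functional is sublinear, and $\int h\,dx\le\lambda(h)\le C\|h\|_Y$ by Lemma \ref{dominate}. We have $\rho_+(f,Z)=\lambda(g)-\int g\,dx$. A minimizing sequence for $\lambda(g)$ is bounded in $L^1(\R)$. Every $F\in\mc A(2\pi)\cap L^1(\R)$ satisfies
\begin{equation}\label{normal}
|F(z)|\le2\|F\|_1e^{2\pi|\Im z|},
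\end{equation}
so Montel's theorem and Fatou's lemma produce an extremal majorant.

By the Hahn--Banach theorem there is a linear functional $\Lambda\le\lambda$ on $Y$ with $\Lambda(g)=\lambda(g)$. It is bounded, it is positive because $\lambda(h)\le0$ for $h\le0$, and it agrees with the integral on $\mc V$. On continuous functions of compact support, $\Lambda$ is given by a nonnegative measure $\nu$. By density the same is true for all continuous $h\in Y$, so $\nu$ is a quadrature measure. Choose continuous $h_j\in Y$ decreasing to $g$. Then
\[
\lambda(g)=\Lambda(g)\le\lim_{j\to\infty}\Lambda(h_j)=\int_\R g\,d\nu,
\]
and \eqref{Jg} gives $J(f,\nu)\ge\rho_+(f,Z)$.
\end{proof}

For an entire function $F$, let $n_F(r)$ be the number of its zeros in $|z|\le r$. Let $n_W(r)$ be the number of points of $\mc T_W$ in $[-r,r]$. We write $N_F(R)=\int_1^Rn_F(r)\,dr/r$ and define $N_W$ in the same way.

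\begin{lemma}\label{counting}
{\rm(1)} If $F\in\mc A(2\pi)\cap L^1(\R)$ is not identically zero, then
\[
N_F(R)-4R+\log R\to-\infty\qquad(R\to\infty).
\]

{\rm(2)} If $W$ is a Blaschke product of degree $d$, then
\[
N_W(R)=2R+(d-n)\log R+O(1).
\]
For any other meromorphic inner function, $n_W(r)-2r\to\infty$.
\end{lemma}

\begin{proof}
(1) The Fourier transform of $F$ is continuous and vanishes outside $(-1,1)$. Hence $|F(x+iy)|\le\omega(|y|)\,e^{2\pi|y|}/|y|$ with a bounded function $\omega$ that tends to $0$ at infinity. Jensen's formula gives
\[
N_F(R)\le4R-\log R+O(1)+\frac1{2\pi}\int_0^{2\pi}\log\omega(R|\sin\theta|)\,d\theta,
\]
and the last integral tends to $-\infty$ by Fatou's lemma.

(2) The second claim follows from \eqref{phase} and $n_W(r)\ge\varphi(r)-\varphi(-r)-1$. If $\deg W=d$, then $\varphi(x)=x+\theta_\pm+O(1/|x|)$ as $x\to\pm\infty$, where $\theta_+-\theta_-=d-n$. So $\varphi^{-1}(j)=j-\theta_\pm+O(1/|j|)$ as $j\to\pm\infty$. Omitting these error terms changes $N_W$ by $O(1)$. For large $r$ it turns $n_W(r)$ into $\lfloor r+\theta_+\rfloor+\lfloor r-\theta_-\rfloor+1$, which is $2r+d-n$ plus a periodic function of mean zero.
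\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{quadrature}(1) and \eqref{identity}, we have $J(f,\nu_W)\le\rho_+(f,Z)$ for every finite Blaschke product $W$. If equality holds, then \eqref{identity} also gives the description of the extremal majorants. We have to find a $W$ of degree at most $n+m-1$ for which equality holds.

Let $M$ be an extremal majorant and $\nu$ the measure from Lemma \ref{duality}. Assume first that $M$ is not constant. By \eqref{identity}, $\nu$ is concentrated on the locally finite set where $M=f$. So $\nu=\nu_W$ with $W$ meromorphic inner. Let $m'\le m$ be the number of jump points $t_i$ in $\mc T_W$. Every other point of $\mc T_W$ is a local minimum of $M$, and between two local minima there is a further zero of $M'$. Hence
\[
n_{M'}(r)\ge2\big(n_W(r)-m'\big)-1.
\]
The function $M'$ is a nonzero element of $\mc A(2\pi)\cap L^1(\R)$. Lemma \ref{counting} shows first that $W$ is a finite Blaschke product, say of degree $d$, and then that
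\[
N_{M'}(R)-4R+\log R\ge2(d-n-m')\log R-O(1).
\]
The left side tends to $-\infty$, so
\[
d\le n+m'-1.
\]

Now suppose that $M$ is constant. Then $f=M$ on $(-\infty,t_1)$, and $f(t_1)=M$ by semicontinuity. For $\varepsilon>0$ let $f_\varepsilon$ arise from $f$ by adding $\varepsilon$ to the value at $t_1$. The class $\mc F_+(f_\varepsilon,Z)$ contains no constants. The first case gives $W_\varepsilon$ of degree at most $n+m-1$ with
\[
\rho_+(f,Z)\le\rho_+(f_\varepsilon,Z)=J(f_\varepsilon,\nu_{W_\varepsilon})\le J(f,\nu_{W_\varepsilon})+C\varepsilon.
\]
Along a sequence $\varepsilon\to0$, the $W_\varepsilon$ converge locally uniformly in $\C^+$ to a Blaschke product $W$ of degree at most $n+m-1$. The representation \eqref{Herglotz} then shows that $\nu_{W_\varepsilon}\to\nu_W$ vaguely. Lemma \ref{dominate} and the semicontinuity and decay of $g$ give $\limsup\int g\,d\nu_{W_\varepsilon}\le\int g\,d\nu_W$. By \eqref{Jg} we get $J(f,\nu_W)\ge\rho_+(f,Z)$, and \eqref{max} is proved.

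Finally let $m=1$, and let $W$ be a maximizer, of degree $d$. The difference $D\in\mc V$ of two extremal majorants vanishes on $\mc T_W$, and to second order except possibly at $t_1$. It also vanishes at the $2n$ zeros of $P$. If $D$ were not identically zero, Lemma \ref{counting}(2) would give
\[
N_D(R)\ge4R+(2d-1)\log R-O(1),
\]
contrary to Lemma \ref{counting}(1). This gives uniqueness for the majorant and for the minorant of $x_+^0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Applying \eqref{normal} to $F-x_+^0*\kappa$, we see that functions $F\in\mc A(2\pi)$ with $\|F-x_+^0\|_1\le C$ are locally uniformly bounded in $\C$.

(1) If $\Delta(b+ia)$ stayed bounded along a sequence $a\to0$, the extremal majorants would satisfy $1\le M(b)=M(b)-M(b+ia)=O(a)$. This is impossible. The right side of \eqref{one-point} tends to $(1-\sinc^2b)^{-1}$.

(2) Write $Z_\varepsilon$, $P_\varepsilon$, $k_\varepsilon$ for the objects belonging to $\varepsilon\in(0,1]$. Fix $L_1\in\mc F_-(x_+^0,Z_1)$. On $\R$ we have $0\le P_\varepsilon/P_1\le1$ and $1-P_\varepsilon/P_1=O(1/(1+x^2))$, uniformly in $\varepsilon$. So the minorants $L_1P_\varepsilon/P_1$ show that $\rho_-(x_+^0,Z_\varepsilon)$ is bounded. The extremal minorants $L_\varepsilon$ are therefore locally uniformly bounded.

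Suppose that equality holds in \eqref{T2-ineq} along a sequence $\varepsilon\to0$, and let $M_\varepsilon$ be the extremal majorants. By \eqref{equality} we have $L_\varepsilon(0)=0$ and $M_\varepsilon(0)=1$, and the latter implies $M_\varepsilon'(0)\ge0$. Since $L_\varepsilon$ vanishes at $0$ and at $\pm i\varepsilon$, we have $L_\varepsilon'(0)=O(\varepsilon^2)$. Differentiating \eqref{equality} gives
\begin{equation}\label{slope}
\frac d{dx}\log\frac{k_\varepsilon(x,x)}{x^2+\varepsilon^2}\bigg|_{x=0}=M_\varepsilon'(0)-L_\varepsilon'(0)\ge-O(\varepsilon^2).
\end{equation}
The functions $k_\varepsilon(\bar z,z)/(z^2+\varepsilon^2)$ are entire. They converge locally uniformly to $k_0(\bar z,z)/z^2$, where $k_0$ belongs to the real zeros $0$ and $-\frac32$. Let $s_0,s_1,s_2$ be the values of $\sinc$, $\sinc'$, $\sinc''$ at $-\frac32$. Then
\begin{align*}
k_0(x,x)&=1-\sinc^2x-\frac{\big(\sinc(x+\frac32)-s_0\sinc x\big)^2}{1-s_0^2}\\
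&=\Big(\frac{\pi^2}3-\frac{s_1^2}{1-s_0^2}\Big)x^2+\frac{s_1(s_2+\pi^2s_0/3)}{1-s_0^2}\,x^3+O(x^4).
\end{align*}
Here $s_0=-2/(3\pi)$, $s_1=\frac23s_0$ and $s_2=(\frac89-\pi^2)s_0$. The coefficient of $x^2$ is positive and that of $x^3$ is negative. The left side of \eqref{slope} thus has a negative limit, which is a contradiction.
\end{proof}

\end{document}
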